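\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newenvironment{dem}{\vskip 2mm\noindent {\it Proof} :}{\hfill $\square$ \vskip 2mm}

\newcommand{\eps}{\varepsilon}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\pf{p_{\mathrm{fail}}}

\begin{document}

\title{Large deviations for the logical gap of surface codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subject a surface code to independent errors and decode it optimally. The
log-likelihood ratio between the right and the wrong correction is called the
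logical gap. In two dimensions it is the free energy of a domain wall in the
$\pm J$ Ising model on the Nishimori line. We prove that it satisfies a law of
large numbers and a large deviation principle with a convex rate function, as
predicted by Chen, Xu, Sommers, Huse, Thompson and Gopalakrishnan. In particular
the logical failure probability has an exact exponential rate. The results hold
at every error rate and in every dimension, on the torus and in cylinders of any
orientation.
\end{abstract}

\noindent
{\it AMS subject classifications:} Primary 60K35; secondary 60F10, 81P73, 82B44.

\noindent
{\it Keywords :} Surface code, Nishimori line, line tension, large deviation
principle.

\section{Introduction}

Suppose that each edge in a large piece of $\ZZ^d$ breaks with probability $p$,
independently of the others, and that we cannot see the edges. We are only told,
at every inner vertex, whether the number of broken edges there is even or odd.
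From this we must guess one more bit: the parity of the number of broken edges
leaving through the left side. This is the decoding problem for the surface code
\cite{Kitaev,BK,DKLP}. One has $d=2$ when measurements are perfect, and $d=3$ when
they are repeated in time and are as unreliable as the qubits. The logarithm of
the likelihood ratio between the right and the wrong answer is the \emph{logical
gap} $\Delta_n$, where $n$ is the size of the system (see section
\ref{sec:graph} for a definition). The best decoder errs when $\Delta_n<0$, and
$|\Delta_n|$ measures its confidence. What is the law of $\Delta_n$ for large $n$?

One expects $\Delta_n/n$ to converge to a line tension $\tau$, and the failure
probability to behave like $e^{-\alpha n}$ for some rate $\alpha$ \cite{DKLP,BV}.
Chen, Xu, Sommers, Huse, Thompson and Gopalakrishnan \cite{Chen} made a finer
prediction: $\Delta_n/n$ should satisfy a large deviation principle of speed $n$,
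with a rate function that is convex and decreasing on $[-\tau,\tau]$. We know of
no earlier proof of any of these three statements. The obstacle is frustration:
the associated spin system has couplings of both signs, and the FKG inequality is
not available. In this article we prove all three, for every $d\geq2$ and every
$p\in\,]0,1/2[$.

Our plan comes from the work of Rossignol and Th\'eret \cite{RT} on maximal flows
through tilted rectangles. They observe that a cutset with free ends obeys one of
polynomially many pinned boundary conditions. Translates of the rectangle, all
with the same boundary condition, can then be glued into a long cutset whose
direction is the one prescribed by that condition. This compares the free problem
with a subadditive one, and expresses the rate function as an infimum over
directions. In \cite{RT} the first step rests on planar duality and the second on
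the FKG inequality. Here the gluing is done by giving extra information to the
decoder. The first step is more delicate, because the gap is a ratio of two sums
over exponentially many boundary patterns. We recover it from an entropy
inequality for two configurations that are switched along a path. The same
inequality bounds the length of that path, which gives the positivity of the rate
function.

Section \ref{sec:not} contains the definitions, the background and the main
results. The switching inequality, the gluing constructions and the lower large
deviation estimates are in section \ref{sec:low}. The large deviation principle
and its consequences are proved in section \ref{sec:ldp}.

\section{Notations, background and main results}
\label{sec:not}

\subsection{The gap on a graph}
\label{sec:graph}

Fix $p\in\,]0,1/2[$ and put $\beta=\log\frac{1-p}{p}$. Let $E$ be a finite set of
edges. We identify subsets of $E$ with vectors of $\FF_2^E$, so that $+$ is the
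symmetric difference. We write $\partial\gamma$ for the set of vertices of odd
degree in $\gamma\subset E$. The error $\omega\subset E$ contains each edge
independently with probability $p$, and its law is denoted by $\pi$.

A \emph{twist} is an affine subspace $S=g+\C$ of $\FF_2^E$, where $\C$ is a linear
subspace. The cosets of $\C$ are the \emph{classes} of $S$, and the union of the
elements of $S$ is its \emph{support}. The \emph{gap} of $S$ is
$$\Delta_S(\omega)=\log\frac{\pi(\omega+\C)}{\pi(\omega+S)}\,.$$
It is a function of the class of $\omega$. It depends only on the edges of the
support, so we may enlarge $E$ whenever this is convenient. Suppose that
$S\neq\C$ and that a decoder is given the unordered pair
$\{\omega+\C,\omega+S\}$. If it picks the more likely class, it is wrong with
probability
$$\pf(S)=\tfrac12\,\EE\min(1,e^{-\Delta_S})\,.$$
We also define
$$\kappa_0(S)=\EE\Delta_S\,,\qquad
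\kappa_s(S)=-\frac1s\log\EE e^{-s\Delta_S}\quad(0<s\leq1)\,.$$

\begin{lem}
\label{lem:basic}
Let $S=g+\C$ and $S'$ be twists, and let $s\in[0,1]$.
\begin{enumerate}
\item[(i)] If $S'\subset S$, then
$e^{-\Delta_S}=\EE[e^{-\Delta_{S'}}\,|\,\omega+\C]$. Hence
$\kappa_s(S)\leq\kappa_s(S')$ and $\pf(S)\geq\pf(S')$.
\item[(ii)] If $S$ and $S'$ have disjoint supports, then
$\Delta_{S+S'}=\Delta_S+\Delta_{S'}$, and the two terms are independent.
\item[(iii)] For every edge set $f$, $|\Delta_{S+f}-\Delta_S|\leq\beta|f|$. In
particular $|\Delta_S|\leq\beta|g|$.
\item[(iv)] We have $\Delta_S(\omega+g)=-\Delta_S(\omega)$, and
$\EE F(-\Delta_S)=\EE[F(\Delta_S)e^{-\Delta_S}]$ for every function $F$. In
particular $\EE e^{-\Delta_S}=1$ and $s\kappa_s(S)=(1-s)\kappa_{1-s}(S)$.
\end{enumerate}
\end{lem}

\begin{dem}
For (i), choose $g\in S'$. A class $y$ of $S$ is a disjoint union of classes $y'$
of $S'$, and $\EE[e^{-\Delta_{S'}};\,\omega\in y]=\sum_{y'}\pi(y'+g)=\pi(y+g)$.
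The two inequalities follow by Jensen's inequality. Point (ii) holds because $\pi$
is a product measure, and (iii) because flipping one edge multiplies the weight of
a configuration by $e^{\pm\beta}$. For (iv), exchange the classes $y$ and $y+g$.
\end{dem}

By H\"older's inequality, $\kappa_s(S)$ is non-increasing in $s$ and
$s\kappa_s(S)$ is concave in $s$. Since $\kappa_1(S)=0$, all these quantities are
non-negative.

\subsection{On the lattice}

Let $d\geq2$. For a finite set $R\subset\ZZ^d$, let $E(R)$ be the set of nearest
neighbour edges with both ends in $R$. If $x\neq y$ are connected in $R$, we define
the \emph{pinned twist}
$$S(R;x,y)=\{\gamma\subset E(R)\,|\,\partial\gamma=\{x,y\}\}\,,$$
and write $\Delta(R;x,y)$ and $\kappa_s(R;x,y)$ for the corresponding quantities.
We study two kinds of sequences of twists $(S_n)$, each with a compact convex set
$\D\subset\RR^d\setminus\{0\}$ of possible displacements.

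\medskip\noindent
\emph{Cylinder codes.} Let $v$ be a unit vector, let $l>0$, and let $B$ be a
compact convex subset of $v^\perp$ with non-empty interior in $v^\perp$. Let
$x_n\in\RR^d$, $h_n=n+o(n)$ and $l_n=ln+o(n)$. The checks sit at the vertices of
$$V_n=\ZZ^d\cap(x_n+h_nB+[0,l_n]v)\,.$$
Let $E_n$ be the set of edges with both ends in the prism $x_n+h_nB+\RR v$ and at
least one end in $V_n$. Let $E_n^-$ (resp. $E_n^+$) consist of those with an end
$x$ such that $(x-x_n)\cdot v<0$ (resp. $>l_n$). For large $n$ we put
$$S_n=\{\gamma\subset E_n\,|\,\partial\gamma\cap V_n=\emptyset,\
|\gamma\cap E_n^-|\mbox{ is odd}\}\,,\qquad \D=lv+(B-B)\,.$$
This is the problem described in the introduction. For $d=2$, the choice $v=e_1$
includes the planar surface code, and $v=(1,1)/\sqrt2$ includes the rotated one.

\medskip\noindent
\emph{Toric codes.} On $(\ZZ/n\ZZ)^d$, let $H_i$ be the set of edges along which the
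$i$-th coordinate passes from $0$ to $1$. We put
$$S_n=\{\gamma\,|\,\partial\gamma=\emptyset,\ |\gamma\cap H_1|\mbox{ is odd},\
|\gamma\cap H_i|\mbox{ is even for }i\geq2\}\,,\qquad\D=\{e_1\}\,.$$
Here $\C$ is the space of homologically trivial cycles. It contains the projection
of every cycle of $\ZZ^d$. When a set $R\subset\ZZ^d$ projects injectively, we
regard $S(R;x,y)$ as a twist on the torus.

\medskip
In both cases we write $\Delta_n=\Delta_{S_n}$. The letters $K$ and $c$ denote
positive constants that do not depend on $n$ and may change from line to line.

\subsection{Background}

For the toric code with $d=2$, the elements of $\C$ are the domain walls of spin
configurations on the faces. Thus $e^{\Delta_n}$ is the ratio of the periodic and
antiperiodic partition functions of the Ising model with couplings
$\frac\beta2(1-2\omega_e)$. This is the correspondence of Dennis, Kitaev, Landahl
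and Preskill \cite{DKLP} between optimal decoding and the Nishimori line
\cite{Nishimori}. They also proved, by counting self-avoiding paths, that the
failure probability is exponentially small when $p$ is small. Bravyi and Vargo
\cite{BV} define the decay rate as the limit of $-\frac1n\log\pf$, and estimate it
numerically for the matching decoder. The effect of the orientation of the code is
studied in \cite{BBKM}, as $p\to0$ and by simulation.

The large deviation principle is proposed in \cite{Chen} on the basis of a
heuristic argument and of numerical data. Convexity and monotonicity of the rate
function are assumed there. The authors note that a proof through the
G\"artner--Ellis theorem would require the existence and the differentiability of
a limiting cumulant generating function, which they do not establish. They deduce
from the principle that discarding rare syndromes at least doubles the effective
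distance of the code. Tobias, Breuckmann and Placke \cite{TBP} use the same
principle, and assume in addition that the rate function is right continuous at
$0$, to compare approximate and exact optimal decoding.

For ferromagnetic disorder, rigorous results of this type are known. Lower large
deviations of minimal cutsets were studied by Grimmett and Kesten \cite{GK}, the
principle for tilted rectangles is due to Rossignol and Th\'eret \cite{RT}, and
Wouts \cite{Wouts} treated the surface tension of the dilute Ising model.

\subsection{Main results}

In the following statements $d\geq2$, $p\in\,]0,1/2[$, and $(S_n)$ is any sequence
of cylinder codes or of toric codes.

\begin{thm}[Line Tension and Lower Large Deviations]
\label{thm:low}
There are seminorms $\nu_s$, $s\in[0,1]$, on $\RR^d$, depending only on $d$ and
$p$, with the following properties. Put
$$\Phi(s)=\min_{z\in\D}s\nu_s(z)\qquad\mbox{and}\qquad\tau=\min_{z\in\D}\nu_0(z)\,.$$
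Then
\begin{equation}
\label{eq:cgf}
\lim_{n\to\infty}-\frac1n\log\EE e^{-s\Delta_n}=\Phi(s)\qquad(0\leq s\leq1)\,,
\end{equation}
and $\Delta_n/n\to\tau$ almost surely and in $L^1$. There is $c>0$ such that for
all $\eps\in\,]0,1]$,
$$\limsup_{n\to\infty}\frac1n\log\PP[\Delta_n\leq(\tau-\eps)n]\leq-c\eps^2\,.$$
The seminorms $\nu_s$, $s<1$, are either all zero or all norms.
\end{thm}

\begin{thm}[Large Deviation Principle]
\label{thm:ldp}
The sequence $(\Delta_n/n)$ satisfies a large deviation principle on $\RR$, of
speed $n$, with the good convex rate function
$$I(\lambda)=\left\{\begin{array}{ll}
\displaystyle\max_{0\leq s\leq1}\big(\Phi(s)-s\lambda\big)
=\min_{z\in\D}\,\max_{0\leq s\leq1}s\big(\nu_s(z)-\lambda\big)&\mbox{if }|\lambda|\leq\tau\,,\\[2mm]
+\infty&\mbox{if }|\lambda|>\tau\,.\end{array}\right.$$
On $[-\tau,\tau]$ the function $I$ is continuous and strictly decreasing,
$I(\tau)=0$, and $I(-\lambda)=I(\lambda)+\lambda$.
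\end{thm}

\begin{cor}
\label{cor:fail}
The decay rate $\alpha=\lim_n-\frac1n\log\pf(S_n)$ exists, and
$$\alpha=I(0)=\tfrac12\min_{z\in\D}\nu_{1/2}(z)\,.$$
We have $\tau\geq2\alpha$, and $\alpha>0$ if and only if $\tau>0$. For
$0<\lambda<\tau$,
$$\PP[|\Delta_n|\leq\lambda n]=e^{-nI(\lambda)+o(n)}\qquad\mbox{and}\qquad
\PP\big[\Delta_n<0\,\big|\,|\Delta_n|>\lambda n\big]=e^{-n(I(\lambda)+\lambda)+o(n)}\,.$$
\end{cor}

The last two formulas are the gain from postselection predicted in \cite{Chen}. By
discarding an exponentially small fraction of the runs, one can raise the exponent
of the failure probability from $\alpha$ to nearly $\tau$. On the torus we also
control the speed of convergence to $\alpha$.

\begin{thm}[Polynomial Corrections]
\label{thm:poly}
For the toric codes there is $K=K(d,p)$ such that, for all $n\geq4$,
$$n^{-K}e^{-\alpha n}\leq\pf(S_n)\leq n^{K}e^{-\alpha n}\,.$$
Moreover $\alpha$ is a continuous function of $p$, and is positive for small $p$.
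\end{thm}

\subsection{Comments on the hypotheses}

No assumption places $p$ below a threshold. If, following \cite{BV}, one defines
the coding phase by $\alpha>0$, then this phase does not depend on the shape of the
code, and it is exactly the set where $\tau>0$. Elsewhere $I$ is finite only at
$0$. We do not compare this definition with other definitions of the threshold.

The minimum over $\D$ appears, as in \cite{RT}, because a wall with free ends
chooses its direction. If $z\mapsto2(z\cdot v)v-z$ preserves $\ZZ^d$, convexity
shows that the minimum is reached at $lv$. For $d=2$, the planar and toric codes of
distance $n$ therefore have the same rate function, with
$\alpha=\frac12\nu_{1/2}(1,0)$, while the rotated code of distance $n$ has
$\alpha=\frac12\nu_{1/2}(\frac12,\frac12)$.

The optimality of the decoder is used throughout, by way of Lemma
\ref{lem:basic}(i). Our results do not cover minimum weight matching. The equality
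of the error rates in all directions is used for the torus and in section
\ref{sec:pos}. We neither prove nor need that $\Phi$ is differentiable.

\section{Lower large deviations}
\label{sec:low}

\subsection{Technical lemmas}

We write $H$ for the Shannon entropy. For a random configuration $U$, let
$$D(U)=-H(U)-\EE\log\pi(U)\geq0$$
be the relative entropy of its law with respect to $\pi$. For every discrete random
variable $L$,
\begin{equation}
\label{eq:cond}
\sum_\ell\PP[L=\ell]\,D(U\,|\,L=\ell)=D(U)+H(U)-H(U|L)\leq D(U)+H(L)\,.
\end{equation}

A \emph{regular pair} for the twist $S=g+\C$ is obtained as follows. Draw a class
$Y$ according to some law. Given $Y$, draw $X$ and $X'$ independently, with laws
$\pi(\cdot\,|\,Y)$ and $\pi(\cdot\,|\,Y+g)$. Then $X+X'\in S$. The
\emph{$s$-tilted pair} is the regular pair for which $\PP[Y=y]$ is proportional to
$\pi(y)^{1-s}\pi(y+g)^s$. In that case the laws of $X$ and $X'$ are proportional to
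$e^{-s\Delta_S}\pi$ and $e^{-(1-s)\Delta_S}\pi$. The first lemma is a form of the
classical variational formula for the R\'enyi divergence (see \cite{EH}).

\begin{lem}
\label{lem:var}
If $U+U'\in S$ almost surely, then $(1-s)D(U)+sD(U')\geq s\kappa_s(S)$. Equality
holds for the $s$-tilted pair.
\end{lem}

\begin{dem}
Let $q$ be the law of the class of $U$. The class of $U'$ is obtained by adding
$g$. Passing to classes does not increase relative entropy, so
$$(1-s)D(U)+sD(U')\geq\sum_yq(y)\log\frac{q(y)}{\pi(y)^{1-s}\pi(y+g)^s}
\geq-\log\sum_y\pi(y)^{1-s}\pi(y+g)^s=s\kappa_s(S)\,.$$
The first inequality is an equality for regular pairs, and the second for the
tilted choice of $q$.
\end{dem}

A \emph{switching rule} for $S$ assigns to each $\gamma\in S$ a subset
$\Gamma(\gamma)\subset\gamma$ and a label $L(\gamma)$, in such a way that the class
$\Gamma(\gamma)+\C$ is determined by the label. Exchanging two configurations along
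a part of their difference is a familiar device for random currents \cite{GHS} and
for matchings \cite{JS}. We need the following entropic version.

\begin{lem}
\label{lem:switch}
Let $(X,X')$ be a regular pair for $S$. Apply a switching rule to $X+X'$, and let
$\Gamma$ and $L$ be the result. Then $W=X+\Gamma$ and $W'=X'+\Gamma$ satisfy
$$D(W)+D(W')\leq D(X)+D(X')+H(L)\,.$$
\end{lem}

\begin{dem}
Since $\Gamma\subset X+X'$, the pair $(W,W')$ is obtained by exchanging the values
of $X$ and $X'$ on $\Gamma$. Hence $\pi(W)\pi(W')=\pi(X)\pi(X')$. Also
$W+W'=X+X'$, so the map $(X,X')\mapsto(W,W')$ is an involution, and
$H(W,W')=H(X,X')$.

The class $Y$ is a function of $X$ and a function of $X'$, and these two variables
are independent given $Y$. Therefore
$$H(X)+H(X')=H(X,X')+H(Y)\,.$$
The class $\widetilde Y=Y+\Gamma$ of $W$ is a function of $W$. It is also a
function of $W'$, because $W+W'\in S$. Therefore
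$$H(W)+H(W')\geq H(W,W')+H(\widetilde Y)\,.$$
Finally $(\widetilde Y,L)$ determines $Y$, so $H(\widetilde Y)\geq H(Y)-H(L)$. Thus
$H(W)+H(W')\geq H(X)+H(X')-H(L)$, which gives the claim.
\end{dem}

The next proposition replaces the reduction to finitely many boundary conditions
used in \cite{RT}.

\begin{prop}
\label{prop:pin}
Suppose that $S$ has a switching rule with at most $N$ labels. Suppose that to each
label $\ell$ is attached a twist $S^\ell$, and that
$\Gamma(\gamma)\in S^{L(\gamma)}$ for all $\gamma\in S$. Then for $s\in[0,1]$,
$$s\kappa_s(S)\geq\min_\ell s\kappa_s(S^\ell)-2\log N\,.$$
\end{prop}

\begin{dem}
Let $m$ be the minimum, let $(X,X')$ be the $s$-tilted pair, and keep the notations
of Lemma \ref{lem:switch}. Given $L=\ell$, both $X+W$ and $W'+X'$ belong to
$S^\ell$. By Lemma \ref{lem:var} and (\ref{eq:cond}),
$$m\leq(1-s)D(X)+sD(W)+H(L)\qquad\mbox{and}\qquad m\leq(1-s)D(W')+sD(X')+H(L)\,.$$
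Add these inequalities with weights $1-s$ and $s$, and use Lemma \ref{lem:switch}:
\begin{align*}
m&\leq(1-s)^2D(X)+s^2D(X')+s(1-s)\big(D(X)+D(X')+H(L)\big)+H(L)\\
&\leq(1-s)D(X)+sD(X')+2\log N\,.
\end{align*}
The equality case of Lemma \ref{lem:var} ends the proof.
\end{dem}

\subsection{The seminorms $\nu_s$}

Any two points $x,y\in\ZZ^d$ are joined by a lattice path with $\|y-x\|_1$ edges
that stays within distance $\sqrt d$ of the segment $[x,y]$. We call such a path
\emph{straight}.

Let $u\in\ZZ^d\setminus\{0\}$. A \emph{$u$-brick} is a pair $(S,f)$, made of a
twist and a finite edge set in $\ZZ^d$, such that $\partial(\gamma+f)=\{0,u\}$ for
all $\gamma\in S$, and such that the translates of the support of $S$ by the
multiples of $u$ are pairwise disjoint. Its \emph{cost} is $\kappa_s(S)+\beta|f|$.
We set $\nu_s(0)=0$ and
$$\nu_s(u)=\inf\Big\{\frac{\kappa_s(S)+\beta|f|}{k}\,\Big|\,k\geq1,\
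(S,f)\mbox{ is a $ku$-brick}\Big\}\,.$$
Let $T(u,w)$ be the set of lattice points within distance $w$ of $[0,u]$.

\begin{prop}
\label{prop:norm}
Let $s\in[0,1]$.
\begin{enumerate}
\item[(i)] The function $\nu_s$ extends to a seminorm on $\RR^d$, invariant under
the symmetries of the lattice, and
$\nu_s(e_1)\|z\|_\infty\leq\nu_s(z)\leq\beta\|z\|_1$.
\item[(ii)] Let $v$ be a unit vector. If
$x\cdot v-1\leq x'\cdot v\leq y\cdot v+1$ for all $x'\in R$, then
$$\kappa_s(R;x,y)\geq\nu_s(y-x)-6d\beta\,.$$
\item[(iii)] For $u\in\ZZ^d\setminus\{0\}$,
$\frac1k\kappa_s(T(ku,\sqrt k);0,ku)\to\nu_s(u)$ as $k\to\infty$. After
multiplication by $s$, the convergence is uniform in $s$.
\end{enumerate}
\end{prop}

\begin{dem}
(i) Invariance is clear. Taking $S=\{\emptyset\}$ and a straight path $f$ gives
$\nu_s(u)\leq\beta\|u\|_1$. By Lemma \ref{lem:basic}(ii), the sum of $m$
consecutive translates of a $u$-brick is an $mu$-brick with at most $m$ times the
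cost. Hence $\nu_s(mu)=|m|\nu_s(u)$ for $m\in\ZZ$.

It remains to check subadditivity for linearly independent $u$ and $u'$. Choose
$\zeta$ with $\zeta\cdot u=\zeta\cdot u'=1$. Take a nearly optimal $ku$-brick and a
nearly optimal $ku'$-brick, of costs $b$ and $b'$; by the previous remark we may
use the same $k$. Their supports lie in $\{|\zeta\cdot x|\leq j\}$ for some integer
$j$. Put $a=(j+1)(u+u')$. Concatenate $m$ translates of the first brick, a straight
path of displacement $a$, $m$ translates of the second brick, and another straight
path of displacement $a$. The supports of the two groups of bricks lie in
$$\{-j\leq\zeta\cdot x\leq mk+j\}\qquad\mbox{and}\qquad
\{mk+j+2\leq\zeta\cdot x\leq2mk+3j+2\}\,.$$
The total displacement is $U=(mk+2j+2)(u+u')$, and $\zeta\cdot U=2mk+4j+4$. So we
have built a $U$-brick, of cost at most $m(b+b')+2\beta\|a\|_1$. Letting
$m\to\infty$ gives $\nu_s(u+u')\leq(b+b')/k$. Thus $\nu_s$ extends to a seminorm.
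The lower bound follows by averaging $z$ with the vector obtained by changing the
signs of all its coordinates but one.

(ii) One of the vectors $a=\pm3d\,e_i$ satisfies $a\cdot v>2$. Put $u=y-x+a$. Then
$u\cdot v$ exceeds the width of $R$ in the direction $v$, so the translates of $R$
by the multiples of $u$ are disjoint. Up to a translation, $S(R;x,y)$ and a
straight path from $y$ to $y+a$ form a $u$-brick. Hence
$\nu_s(y-x)\leq\nu_s(u)+3d\beta\leq\kappa_s(R;x,y)+6d\beta$.

(iii) Put $k'=k+\lceil3\sqrt k\rceil$. The twist $S(T(ku,\sqrt k);0,ku)$ and a
straight path from $ku$ to $k'u$ form a $k'u$-brick, so the lower limit is at least
$\nu_s(u)$. Conversely, fix a $ju$-brick. For large $k$, its first
$\lfloor k/j\rfloor$ translates, followed by a straight path of bounded length to
$ku$, lie in $T(ku,\sqrt k)$. By Lemma \ref{lem:basic}(i)--(iii), the upper limit
is at most the cost of the brick divided by $j$. Finally, the functions
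$s\mapsto\frac sk\kappa_s(T(ku,\sqrt k);0,ku)$ are $\beta\|u\|_1$-Lipschitz by
Lemma \ref{lem:basic}(iii), so they converge uniformly.
\end{dem}

By (iii), $\nu_s(z)$ is non-increasing in $s$. Moreover $s\nu_s(z)$ is jointly
continuous in $(s,z)$, concave in $s$, and invariant under $s\mapsto1-s$. Hence
$\Phi$ is continuous and concave, $\Phi(s)=\Phi(1-s)$, and $0\leq\Phi(s)\leq s\tau$.

\subsection{Lower bound}

We now place many small tubes inside a large code. In this section $(S_n)$ may be
any sequence of twists.

\begin{dfn}
Let $z=tu$, with $t>0$ and $u\in\ZZ^d\setminus\{0\}$. The sequence $(S_n)$
\emph{admits} $z$ if, for every $w\geq\sqrt d$, there are integers $m_n=tn+o(n)$
and edge sets $f_n$ with $|f_n|=o(n)$ such that, for large $n$, $S_n$ contains the
sum of $f_n$ and a lattice translate of $S(T(m_nu,w);0,m_nu)$.
\end{dfn}

The toric codes admit $e_1$: take $m_n=n-\lceil2w\rceil-1$, and let $f_n$ close the
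loop. The cylinder codes admit every $z$ of rational direction in the relative
interior of $\D$. Indeed, write $z=lv+b_2-b_1$ with $b_1,b_2$ interior to $B$. The
segment that starts at $x_n+h_nb_1$ and crosses the cylinder in the direction $z$
stays at distance at least $cn$ from the boundary of the prism. Shorten it by
$\sqrt n$ at both ends, and adjust it by $O(1)$ so that it is a lattice translate of
$[0,m_nu]$. Then join its ends to $E_n^-$ and $E_n^+$ by two paths of length
$O(\sqrt n)$, parallel to an axis that is not orthogonal to $v$. So in both cases
\emph{the admitted vectors of $\D$ are dense in $\D$}.

\begin{lem}
\label{lem:chain}
Let $z$ be a limit of vectors admitted by $(S_n)$, and let $\delta>0$. There exist
$\theta>0$ and a bounded random variable $\xi$ with the following properties.
\begin{enumerate}
\item[(a)] We have $|\theta\,\EE\xi-\nu_0(z)|\leq\delta$. The function
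$\psi(s)=-\theta\log\EE e^{-s\xi}$ satisfies $\psi(1)=0$, and
$|\psi(s)-s\nu_s(z)|\leq\delta$ on $[0,1]$.
\item[(b)] For every $M$ and all large $n$, there are twists
$S_{n,1},\dots,S_{n,M}\subset S_n$ and independent copies $\xi_{ij}$ of $\xi$ such
that
$$\Big|\Delta_{S_{n,i}}-\sum_{j=1}^{\lfloor\theta n\rfloor}\xi_{ij}\Big|\leq\delta n
\qquad(1\leq i\leq M)\,.$$
\end{enumerate}
\end{lem}

\begin{dem}
The $\nu_s$ are uniformly Lipschitz, so we may assume that $z=tu$ is admitted. Take
$$\xi=\Delta(T(ku,\sqrt k);0,ku)\,,\qquad k'=k+\lceil3\sqrt k\rceil\,,\qquad
\theta=\frac t{k'+1}\,.$$
Since $\theta k\to t$, (a) holds for large $k$ by Proposition \ref{prop:norm}(iii).

Let $a\in\ZZ^d$ be at distance more than $2\sqrt k$ from $\RR u$. The translates of
$T(ku,\sqrt k)$ by $ia+(j-1)k'u$, for $1\leq i\leq M$ and
$1\leq j\leq\lfloor\theta n\rfloor$, are pairwise disjoint. Let $\xi_{ij}$ be the
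gaps of the corresponding pinned twists. For each $i$, use straight paths to join
$0$ to the first tube of the $i$-th row, each tube to the next, and the last one to
$m_nu$. Their total length is at most
$$(m_n-k\lfloor\theta n\rfloor)\|u\|_1+2M\|a\|_1=(t-\theta k)\|u\|_1\,n+o(n)\,.$$
For a suitable $w$, independent of $n$, all these tubes and paths lie in
$T(m_nu,w)$. The sum of the paths and of the pinned twists of the $i$-th row is then
contained in $S(T(m_nu,w);0,m_nu)$. Translating and adding $f_n$, we obtain
$S_{n,i}\subset S_n$. If $k$ is so large that $\beta(t-\theta k)\|u\|_1<\delta$,
then (b) follows from Lemma \ref{lem:basic}(ii) and (iii).
\end{dem}

\begin{cor}
\label{cor:chain}
Let $z$ be a limit of vectors admitted by $(S_n)$. For $s\in[0,1]$ and $\eps>0$,
\begin{equation}
\label{eq:lowb}
\liminf_{n\to\infty}\frac1n\log\EE e^{-s\Delta_{S_n}}\geq-s\nu_s(z)
\end{equation}
and
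\begin{equation}
\label{eq:super}
\lim_{n\to\infty}\frac1n\log\PP[\Delta_{S_n}\geq(\nu_0(z)+\eps)n]=-\infty\,.
\end{equation}
\end{cor}

\begin{dem}
By Lemmas \ref{lem:basic}(i) and \ref{lem:chain}, for large $n$,
$$\EE e^{-s\Delta_{S_n}}\geq\EE e^{-s\Delta_{S_{n,1}}}\geq e^{-n(s\nu_s(z)+2\delta)+O(1)}\,.$$
This gives (\ref{eq:lowb}). Now take $\delta=\eps/4$. Given the class of $\omega$
for $S_n$, the variable $\exp(\Delta_{S_n}-\Delta_{S_{n,i}})$ has mean $1$. So, with
conditional probability at least $1-Me^{-\delta n}\geq1/2$, all the gaps
$\Delta_{S_{n,i}}$ exceed $\Delta_{S_n}-\delta n$. Therefore
$$\PP[\Delta_{S_n}\geq(\nu_0(z)+4\delta)n]\leq
2\,\PP\Big[\sum_j\xi_{1j}\geq(\nu_0(z)+2\delta)n\Big]^M\leq2e^{-cMn}$$
for large $n$, by Hoeffding's inequality. The constant $c$ does not depend on $M$,
and $M$ is arbitrary.
\end{dem}

\subsection{Upper bound}

We return to the codes, and prove that for $s\in[0,1]$,
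\begin{equation}
\label{eq:upb}
s\kappa_s(S_n)\geq n\Phi(s)-o(n)\,.
\end{equation}
Together with (\ref{eq:lowb}), this gives (\ref{eq:cgf}).

Consider a cylinder code and let $\gamma\in S_n$. Merge the outer ends of the edges
of $E_n^-$ into one vertex, and do the same for $E_n^+$. The first of these two
vertices has odd degree in $\gamma$, and all vertices of $V_n$ have even degree. So
$\gamma$ contains a self-avoiding path between the two merged vertices. Choose one,
and delete its first and last edges. What remains is a path $\Gamma(\gamma)$ in
$V_n$, and we label it by its ends $(x,y)$. Two paths with the same label differ by
a cycle in $E(V_n)$, which belongs to $\C$. So this is a switching rule, and
Proposition \ref{prop:pin} applies with the twists $S(V_n;x,y)$. The points $x$ and
$y$ are within distance $1$ of the hyperplanes of the two bases. By Proposition
\ref{prop:norm}(ii), which glues translates of the whole cylinder,
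$$s\kappa_s(S_n)\geq\min_{(x,y)}s\nu_s(y-x)-6d\beta-4\log|V_n|\,.$$
Every $y-x$ is within distance $o(n)$ of $n\D$, uniformly in the label. This proves
(\ref{eq:upb}).

For the torus we use the following remark. Let $Q_n=\{1,\dots,n\}^d$.

\begin{lem}
\label{lem:cube}
Let $n\geq2$. Suppose that some coordinate takes at least $n$ values along a
self-avoiding path of $\ZZ^d$. Then some subpath lies in a translate $Q$ of $Q_n$
and joins two opposite faces of $Q$. If the path lies in a box with at least $n$
points on each side, then $Q$ can be taken inside this box.
\end{lem}

\begin{dem}
Stop the path at the first time when some coordinate has taken $n$ values. Choose
$Q$ containing the stopped path, inside the box if one is given. Keep the part of
the path between two points where that coordinate is smallest and largest.
\end{dem}

On the torus, each $\gamma\in S_n$ contains a simple cycle that meets $H_1$ an odd
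number of times. Apply Lemma \ref{lem:cube} to a lift of this cycle. The cube $Q$
projects injectively. Let $\Gamma(\gamma)$ be the projection of the subpath, and
label it by $Q$ and by its ends $x,y$, modulo $n\ZZ^d$. Two paths with the same
label differ by the projection of a cycle of $\ZZ^d$, so this is a switching rule.
It has at most $n^{3d}$ labels, and $\|y-x\|_\infty=n-1$. Propositions
\ref{prop:pin} and \ref{prop:norm} give
\begin{equation}
\label{eq:torus}
s\kappa_s(S_n)\geq(n-1)\,s\nu_s(e_1)-6d\beta-6d\log n\,,
\end{equation}
and (\ref{eq:upb}) follows in this case too.

\subsection{Positivity and proof of Theorem \ref{thm:low}}
\label{sec:pos}

We still have to show that $\nu_s\to\nu_0$ as $s\to0$. We shall prove that
\begin{equation}
\label{eq:pos}
\nu_s(z)\geq\nu_0(z)-Ks\|z\|_1\qquad(0\leq s\leq1,\ z\in\RR^d)\,.
\end{equation}
This is trivial if $\nu_0$ vanishes, so in Lemmas \ref{lem:plate} to
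\ref{lem:conc} we assume that $\nu_*=\nu_0(e_1)>0$. As in Kesten's approach to
first passage percolation \cite{Kesten}, concentration will come from a linear bound
on the length of the relevant path.

A \emph{plate} is a translate of $\{0,\dots,r\}\times\{0,\dots,3r\}^{d-1}$, up to a
permutation of the coordinates. Its two \emph{large faces} are those at distance $r$
from each other. A plate $P$ is \emph{good} for a configuration if
$\Delta(P;x,y)\geq\nu_*r/2$ whenever $x$ and $y$ lie on opposite large faces.
Otherwise it is \emph{bad}.

\begin{lem}
\label{lem:plate}
The probability that a plate is bad for $\omega$ tends to $0$ as $r\to\infty$.
\end{lem}

\begin{dem}
Let $P_r=\{0,\dots,r\}\times\{0,\dots,3r\}^{d-1}$. Let $\bar x$ and $\bar y$ be
rational points of $\{0\}\times\,]0,3[^{d-1}$ and $\{1\}\times\,]0,3[^{d-1}$. Put
$z=\bar y-\bar x$ and
$$Z_r=\frac1r\Delta(P_r;\lfloor r\bar x\rfloor,\lfloor r\bar y\rfloor)-\nu_0(z)\,.$$
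The variables $Z_r$ are uniformly bounded. This sequence of twists admits $z$, by
the construction used for cylinders, so $\EE Z_r^+\to0$ by (\ref{eq:super}). Also
$\liminf\EE Z_r\geq0$ by Proposition \ref{prop:norm}(ii). Hence $Z_r\to0$ in $L^1$.
Moreover $\nu_0(z)\geq\nu_*$. By Lemma \ref{lem:basic}(iii), $\Delta(P_r;x,y)$ is
$\beta$-Lipschitz in $x$ and in $y$ for the norm $\|\cdot\|_1$. It is therefore
enough to consider finitely many pairs $(\bar x,\bar y)$.
\end{dem}

Let $S=S(R;x,y)$ be any pinned twist. In each $\gamma\in S$, fix a self-avoiding
path from $x$ to $y$. For a regular pair $(X,X')$, let $\Sigma$ be the path so
chosen in $X+X'$.

\begin{lem}
\label{lem:length}
There is $K=K(d,p)$ such that, for every pinned twist and every regular pair,
$$\EE|\Sigma|\leq K\big(1+D(X)+D(X')\big)\,.$$
\end{lem}

\begin{dem}
Let $t>0$ and $r\geq2$ be constants to be chosen. We enlarge $E$ so that it contains
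all the plates used below. Let $\A$ be the set of points $\lfloor x'/r\rfloor$,
where $x'$ runs over the vertices of $\Sigma$. This is a connected subset of $\ZZ^d$
containing $\lfloor x/r\rfloor$, and $|\Sigma|\leq r^d|\A|$. Put $A=\EE|\A|$.

Suppose that $|\A|>4^d$. Choose $\A'\subset\A$ in a single residue class modulo
$4\ZZ^d$, with $|\A'|\geq4^{-d}|\A|$. The boxes $rz+\{-r,\dots,2r\}^d$, $z\in\A'$,
are disjoint, and none of them contains $\Sigma$. Inside each of them, $\Sigma$
goes from $rz+\{0,\dots,r\}^d$ to the boundary. So it has a subpath that lies in one
of the $2d$ plates lining the faces of the box, and joins the large faces of that
plate. We obtain disjoint plates $P_1,\dots,P_J$ and subpaths from $x_i$ to $y_i$ in
$P_i$, where $J=|\A'|$. If $|\A|\leq4^d$ we set $J=0$. In all cases
$4^{-d}|\A|-1\leq J\leq|\A|$. All choices are made as functions of $X+X'$.

Let $\Gamma$ be the union of the $J$ subpaths. Let $L_0$ record $\A$ and the plates,
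and let $L$ record in addition the points $x_i,y_i$. Since $\Gamma\subset E(R)$ and
$L$ determines $\partial\Gamma$, this is a switching rule. Given $|\A|=k$, there are
at most $(2d)^{2k}(2d+1)^k$ values of $L_0$, and at most $(3r+1)^{2dk}$ choices of
the points. Also $H(|\A|)\leq A\log2$, by comparison with the law $(2^{-k})_{k\geq1}$.
Hence, for some $K_1$ depending only on $d$,
$$H(L_0)\leq K_1A\qquad\mbox{and}\qquad H(L)\leq K_1A\log r\,.$$

We shall apply twice the entropy inequality
$\EE F(U)\leq D(U)+\log\EE e^{F(\omega)}$, conditionally on a label, and then
average with (\ref{eq:cond}). First let $J_{\rm bad}$ be the number of plates $P_i$
that are bad for $X$. Suppose that $r$ is so large that a plate is bad for $\omega$
with probability at most $e^{-t}$. Given $L_0$, take for $F$ the number of bad
plates multiplied by $t$. The plates are disjoint, so $\EE e^{F(\omega)}\leq2^J$.
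We get
\begin{equation}
\label{eq:bad}
t\,\EE J_{\rm bad}\leq D(X)+(K_1+1)A\,.
\end{equation}
Next, given $L$, take $F=-\sum_i\Delta(P_i;x_i,y_i)$, for which
$\EE e^{F(\omega)}=1$. For $W=X+\Gamma$ we have $F(W)=-F(X)$ by Lemma
\ref{lem:basic}(iv). With Lemma \ref{lem:switch}, we get
\begin{equation}
\label{eq:good}
\EE\sum_{i=1}^J\Delta(P_i;x_i,y_i)(X)\leq D(W)+H(L)\leq D(X)+D(X')+2K_1A\log r\,.
\end{equation}
In this sum a good plate contributes at least $\nu_*r/2$, and a bad one at least
$-3d\beta r$. Since $\nu_*\leq\beta$, the sum is at least
$\frac12\nu_*rJ-4d\beta rJ_{\rm bad}$. By (\ref{eq:bad}) and (\ref{eq:good}),
$$\frac{\nu_*r}2(4^{-d}A-1)\leq\frac{4d\beta r}{t}\big(D(X)+(K_1+1)A\big)
+D(X)+D(X')+2K_1A\log r\,.$$
Choose $t$ such that $4d\beta(K_1+1)/t\leq4^{-d}\nu_*/8$. Then use Lemma
\ref{lem:plate} to choose $r$ as required above, and such that
$2K_1\log r\leq4^{-d}\nu_*r/8$. The terms in $A$ on the right are absorbed by the
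left side, and $A\leq K(1+D(X)+D(X'))$.
\end{dem}

\begin{lem}
\label{lem:conc}
There is $K=K(d,p)$ such that, for every pinned twist $S$, every $g\in S$ and every
$s\in[0,1]$,
$$\kappa_s(S)\geq\kappa_0(S)-Ks|g|\,.$$
\end{lem}

\begin{dem}
Let $(X,X')$ be the $s$-tilted pair. Since $|\Delta_S|\leq\beta|g|$, the laws of $X$
and $X'$ have densities at most $e^{2\beta|g|}$ with respect to $\pi$. So Lemma
\ref{lem:length} gives $\EE|\Sigma|\leq K|g|$.

Fix a configuration $\eta$ and an edge $e$. Let $q$ and $q'$ be the conditional
probabilities that $e\in X$ and that $e\in X'$, given $Y=\eta+\C$. Then
$$\frac{\pi(\eta+\{e\}+\C)}{\pi(\eta+\C)}=qe^\beta+(1-q)e^{-\beta}\,,$$
and the same holds with $S$ and $q'$ in place of $\C$ and $q$. Hence
$$|\Delta_S(\eta+\{e\})-\Delta_S(\eta)|\leq e^{2\beta}|q-q'|\,.$$
The set $X+X'+\Sigma$ is contained in $X+X'$ and belongs to $\C$. Exchanging $X$
and $X'$ on this set is an involution that preserves $Y$, $\Sigma$ and
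$\pi(X)\pi(X')$. So it preserves the conditional law of the pair. It changes the
sign of $X_e-X_e'$ whenever $e\notin\Sigma$. Therefore
$|q-q'|\leq\PP[e\in\Sigma\,|\,Y=\eta+\C]$, and
\begin{equation}
\label{eq:grad}
\sum_e\big(\Delta_S(\eta+\{e\})-\Delta_S(\eta)\big)^2\leq
e^{4\beta}\,\EE\big[\,|\Sigma|\,\big|\,Y=\eta+\C\big]\,.
\end{equation}
The modified logarithmic Sobolev inequality for product measures
\cite[Theorem 6.6]{BLM} implies that, for every function $F=F(\omega)$,
$$\EE[Fe^F]-\EE[e^F]\log\EE[e^F]\leq
\frac12\,\EE\Big[e^F\sum_e\big(F(\omega+\{e\})-F(\omega)\big)^2\Big]\,.$$
Take $F=-s\Delta_S$ and divide by $\EE e^F$. The left side becomes
$-s^2\frac{d}{ds}\kappa_s(S)$. The right side becomes an expectation under the law
of $X$, and by (\ref{eq:grad}) it is at most
$\frac12s^2e^{4\beta}\EE|\Sigma|\leq Ks^2|g|$. Divide by $s^2$ and integrate from
$0$.
\end{dem}

Apply Lemma \ref{lem:conc} to the tubes of Proposition \ref{prop:norm}(iii), with a
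straight path $g$. This proves (\ref{eq:pos}) for lattice vectors, and hence for all
$z$. Since $\D$ is bounded, there is $K\geq1$ such that
\begin{equation}
\label{eq:phi}
s\tau-Ks^2\leq\Phi(s)\leq s\tau\qquad(0\leq s\leq1)\,.
\end{equation}

We can now finish the proof of Theorem \ref{thm:low}. By (\ref{eq:cgf}) and
Markov's inequality, for all $\lambda\in\RR$ and $s\in[0,1]$,
\begin{equation}
\label{eq:chernoff}
\PP[\Delta_n\leq\lambda n]\leq e^{-n(\Phi(s)-s\lambda)+o(n)}\,.
\end{equation}
Taking $\lambda=\tau-\eps$ and $s=\eps/(2K)$ gives the lower large deviation
estimate. Upper deviations are controlled by (\ref{eq:super}), applied to a minimizer
of $\nu_0$ on $\D$. The almost sure convergence follows by the Borel--Cantelli
lemma, and the convergence in $L^1$ holds because $\Delta_n/n$ is bounded. If
$\nu_0(e_1)=0$, all the $\nu_s$ vanish. Otherwise the non-negative concave function
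$s\nu_s(e_1)$ is positive for small $s>0$ by (\ref{eq:pos}), hence on $]0,1[$. Then
$\nu_s$ is a norm for every $s<1$, by Proposition \ref{prop:norm}(i).

\section{Large deviation principle}
\label{sec:ldp}

\subsection{Properties of $I$}

For $\lambda\in\RR$, put
$\widetilde I(\lambda)=\max_{0\leq s\leq1}(\Phi(s)-s\lambda)$. This function is
convex, non-increasing and $1$-Lipschitz. Its restriction to $[-\tau,\tau]$,
extended by $+\infty$, is therefore a good convex rate function. The symmetry of
$\Phi$ gives $\widetilde I(-\lambda)=\widetilde I(\lambda)+\lambda$. By
(\ref{eq:phi}), $\widetilde I(\tau)=0$ and $\widetilde I(\lambda)>0$ for
$\lambda<\tau$. By convexity, $I$ is strictly decreasing on $[-\tau,\tau]$.

The function $s(\nu_s(z)-\lambda)$ is continuous on the compact convex set
$[0,1]\times\D$, concave in $s$ and convex in $z$. By the minimax theorem
\cite{Sion}, the maximum in $s$ and the minimum in $z$ can be exchanged. So the two
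formulas for $I$ agree.

\subsection{Lower bound}

It suffices to prove that, for $|\lambda|\leq\tau$ and $\eps>0$,
\begin{equation}
\label{eq:local}
\liminf_{n\to\infty}\frac1n\log\PP[|\Delta_n-\lambda n|\leq\eps n]\geq-I(\lambda)\,.
\end{equation}
If $\tau=0$, this follows from the law of large numbers. If $\tau>0$, the continuity
of $I$ allows us to assume that $|\lambda|<\tau$. Then $I(\lambda)>0$ and
$I(\lambda)+\lambda=I(-\lambda)>0$. Since $\Phi(0)=\Phi(1)=0$, we have
$I(\lambda)=\Phi(s_0)-s_0\lambda$ for some $s_0\in\,]0,1[$. Let $\delta>0$ satisfy
$$\delta<I(\lambda)-\max(0,-\lambda)\qquad\mbox{and}\qquad
3\delta<\eps\min(s_0,1-s_0)\,.$$

Choose $z\in\D$ such that $\max_ss(\nu_s(z)-\lambda)=I(\lambda)$, and apply Lemma
\ref{lem:chain} with $M=1$. The concave function $\psi(s)-s\lambda$ equals $0$ at
$s=0$ and $-\lambda$ at $s=1$. Its maximum on $[0,1]$ is within $\delta$ of
$I(\lambda)$. This maximum is therefore reached at an interior point, and it is the
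maximum over $\RR$. Put $\Delta_n'=\Delta_{S_{n,1}}$ and
$G_n=\{|\Delta'_n-\lambda n|\leq2\delta n\}$. By Cram\'er's theorem,
\begin{equation}
\label{eq:G}
\PP[G_n]\geq\PP\Big[\Big|\sum_j\xi_{1j}-\lambda n\Big|\leq\delta n\Big]
\geq e^{-n(I(\lambda)+\delta)-o(n)}\,.
\end{equation}
We must pass from $\Delta_n'$ to $\Delta_n$. By Lemma \ref{lem:basic}(i) and
(\ref{eq:cgf}),
\begin{align*}
\PP[G_n,\ \Delta_n>(\lambda+\eps)n]
&\leq e^{(\lambda+2\delta)n}\,\EE\big[e^{-\Delta_n'};\,\Delta_n>(\lambda+\eps)n\big]\\
&=e^{(\lambda+2\delta)n}\,\EE\big[e^{-\Delta_n};\,\Delta_n>(\lambda+\eps)n\big]\\
&\leq e^{(\lambda+2\delta)n-(1-s_0)(\lambda+\eps)n}\,\EE e^{-s_0\Delta_n}\\
&=e^{-n(I(\lambda)+(1-s_0)\eps-2\delta)+o(n)}\,.
\end{align*}
By (\ref{eq:chernoff}), we also have
$\PP[\Delta_n<(\lambda-\eps)n]\leq e^{-n(I(\lambda)+s_0\eps)+o(n)}$. By the choice of
$\delta$, both probabilities are negligible compared with (\ref{eq:G}). So the left
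side of (\ref{eq:local}) is at least $-I(\lambda)-\delta$, and we let $\delta\to0$.

\subsection{Upper bound}

Let $\eps>0$. By Lemma \ref{lem:basic}(iv),
$\PP[\Delta_n\leq-(\tau+\eps)n]\leq\PP[\Delta_n\geq(\tau+\eps)n]$. By
(\ref{eq:super}), both probabilities decay faster than any exponential.

Let $F\subset\RR$ be closed, and put $F_\eps=F\cap[-\tau-\eps,\tau+\eps]$. If $F_0$
is empty, so is $F_\eps$ for small $\eps$, and
$\frac1n\log\PP[\Delta_n/n\in F]\to-\infty$. Otherwise (\ref{eq:chernoff}) gives
$$\limsup_{n\to\infty}\frac1n\log\PP[\Delta_n/n\in F]\leq-\widetilde I(\max F_\eps)\,.$$
As $\eps\to0$, the right side tends to $-I(\max F_0)=-\inf_FI$. This ends the proof
of Theorem \ref{thm:ldp}.

\subsection{The failure probability}

\noindent{\it Proof of Corollary \ref{cor:fail}} :
For every $\eps>0$,
\begin{equation}
\label{eq:pf}
\tfrac12e^{-\eps n}\,\PP[\Delta_n\leq\eps n]\leq\pf(S_n)\leq\tfrac12\,\EE e^{-\Delta_n/2}\,.
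\end{equation}
Since $\Phi$ is concave and symmetric, $I(0)=\Phi(1/2)$. The formula for $\alpha$
now follows from (\ref{eq:cgf}) and (\ref{eq:local}). By (\ref{eq:phi}),
$\alpha\leq\tau/2$, and $\alpha>0$ when $\tau>0$. The last two formulas follow from
Theorem \ref{thm:ldp} and from the continuity and monotonicity of $I$ on
$[-\tau,\tau]$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{thm:poly}} :
Here $\alpha=\frac12\nu_{1/2}(e_1)$, and the upper bound follows from
(\ref{eq:torus}) and (\ref{eq:pf}).

For $k\geq2$, let $\mu_k$ be the minimum of $\frac12\kappa_{1/2}(Q_k;x,y)$ over all
$x,y$ on opposite faces of $Q_k$. By symmetry we may take these faces orthogonal to
$e_1$. When $x$ and $y$ are at the centres of the faces, up to rounding, the twists
admit $e_1$. So $\limsup\mu_k/k\leq\alpha$ by (\ref{eq:lowb}).

A path joining these two faces in $Q_{2k}$ crosses each of the halves
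$\{x_1\leq k\}$ and $\{x_1\geq k+1\}$. By Lemma \ref{lem:cube}, it contains
crossings of two disjoint translates of $Q_k$. Take their union as a switching rule,
labelled by the two cubes and the four ends. There are at most $(2k)^{6d}$ labels.
Proposition \ref{prop:pin} and Lemma \ref{lem:basic}(ii) give
$\mu_{2k}\geq2\mu_k-12d\log(2k)$. Iterating this inequality, we obtain
\begin{equation}
\label{eq:mu}
\mu_k\leq\alpha k+12d\log(4k)\,.
\end{equation}

Now let $k=\lfloor n/2\rfloor$. Place on the torus a pinned twist of $Q_k$ that
realizes $\mu_k$, together with its mirror image in the hyperplane
$\{x_1=k+\frac12\}$. Adding at most three edges parallel to $e_1$ to their sum, we
get a twist contained in $S_n$. Let $\xi_1,\xi_2$ be the gaps of the two pinned
twists. They are independent, have the same law, and are bounded by $d\beta k$. Let
$\widetilde\PP$ be the law tilted by $e^{-(\xi_1+\xi_2)/2}$. By Lemma
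\ref{lem:basic},
$$\pf(S_n)\geq\tfrac12e^{-3\beta}\,\EE\min(1,e^{-\xi_1-\xi_2})
=\tfrac12e^{-3\beta-2\mu_k}\,\widetilde\EE\,e^{-|\xi_1+\xi_2|/2}\,.$$
Under $\widetilde\PP$, the variables $\xi_1$ and $-\xi_2$ are independent and have
the same law, by Lemma \ref{lem:basic}(iv). Cut their range into at most
$2d\beta k+1$ intervals of length at most $1$. By the Cauchy--Schwarz inequality,
they fall in the same interval with probability at least $(2d\beta k+1)^{-1}$.
Together with (\ref{eq:mu}), this proves the lower bound.

The constant $K$ so obtained is locally bounded in $p$. Hence $\alpha$ is a locally
uniform limit of the continuous functions $-\frac1n\log\pf(S_n)$. Finally, for a
pinned twist of $Q_2$, at most one of two classes $y$ and $y+g$ contains the empty
configuration. So $\sum_y\sqrt{\pi(y)\pi(y+g)}\to0$ and $\mu_2\to\infty$ as $p\to0$.
By (\ref{eq:mu}), $\alpha>0$ for small $p$. \hfill$\square$

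\end{document}
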